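\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Ev}{\mathbb{E}_v}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Payoff Bound for Sunk Cost Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinberg, Oren, Raghavan and Sklar introduced a stochastic model of planning under sunk cost bias. Their main theorem says that on a fan graph with $n$ stages and reward $R$, a sophisticated agent with bias $\lambda$ earns at most $\lambda(1-\frac1n)^nR$ less than an optimal agent. We prove this by a single induction whose only tool is the inequality of arithmetic and geometric means. The argument makes no use of the fan structure, so the bound holds on every directed acyclic graph of depth $n$. We also give a short proof of its asymptotic tightness. A separate argument shows that fans are exactly the worst case, which answers a question of the same authors.
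\end{abstract}

\section{Introduction}

Suppose that your car will not start, and that having it run again is worth \$900 to you. A mechanic offers a \$300 repair that works half of the time. If it fails, a \$1200 repair is sure to work. Should you let the mechanic begin? The sensible plan is to try the cheap repair and walk away if it fails, for an expected gain of \$150. But you may know that, having spent \$300, you will be willing to lose another \$300 rather than see the first payment wasted. Then the offer is worth nothing to you. The tendency to let past spending drive present choices is the sunk cost effect \cite{thaler,arkes}, and the example shows that it hurts even those who see it coming.

How large can the damage be? Kleinberg, Oren and Raghavan \cite{multi} studied sunk cost bias together with present bias in deterministic planning problems. Kleinberg, Oren, Raghavan and Sklar \cite{kors} then studied it on its own, in a model with uncertainty. This paper gives a simpler proof of their main bound.

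\xhdr{The Model and the Known Bound}
In the model of \cite{kors}, an agent pays to take random steps in a directed acyclic graph, and collects a reward $R$ if it reaches a target. It may quit at any time, but after spending $K$ it perceives quitting as a loss of $\lambda K$. The agent is \emph{sophisticated}, in the sense of O'Donoghue and Rabin \cite{odr}, if it correctly predicts its own later choices. Write $\pi_s$ for its expected payoff and $\pi_o$ for that of an unbiased, optimal agent. A \emph{fan} with $n$ stages is a path $s=v_1,\ldots,v_n,t$ in which every $v_i$ also has an edge to the target $t$. Theorem 4.1 of \cite{kors} states that on such a fan, for $0\le\lambda\le1$,
\begin{equation}\label{eq:kors}
\pi_s\ \ge\ \pi_o-\lambda\Big(1-\frac1n\Big)^nR .
\end{equation}
Their Theorem 4.4 shows that the limiting constant $1/e$ is best possible.

The proof of \eqref{eq:kors} in \cite{kors}, which is the only earlier proof we know, has four parts. It introduces a hybrid of the two agents and shows that the sophisticated agent does at least as well as the hybrid. It bounds the hybrid's loss by conditioning on whether the optimal agent succeeds. It bounds the cost of the fan's one failing path by a backward induction. Finally, it maximizes a function of the transition probabilities by multivariate calculus.

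\xhdr{Results}
We replace all four parts with one induction (Theorem~\ref{thm:main}). The idea is to prove a stronger inequality, with $R-\pi_o$ in place of $R$. Taking $R=1$, a step of cost $c$ raises the sunk cost by $c$, but in expectation it also shrinks $1-\pi_o$ to at most $1-c$ times its value. The inequality of arithmetic and geometric means (AM--GM) balances these two effects. The transition probabilities are only used to take averages, so the proof covers all graphs and all $\lambda\ge0$.

We then prove tightness with a fan in which the agent is indifferent at every node (Theorem~\ref{thm:tight}). Its payoff can be read off directly, so the convexity and calculus lemmas used for tightness in \cite{kors} are not needed. As a complement, we show that this family of fans is exactly the worst case (Proposition~\ref{prop:exact}). Nothing else depends on that result, and its proof is in the appendix. We do not revisit the results of \cite{kors} on naive agents or on computational hardness.

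Several ingredients have earlier sources. The two elementary properties of sophisticated agents in \eqref{eq:facts} below also underlie the hybrid argument of \cite{kors}. Our fan borrows two devices from the examples there: a last step priced so that the agent is just willing to take it, and geometrically growing costs. Proving a bound through a function that dominates the stopping value and survives one step of the process is a standard method in gambling theory and martingale inequalities \cite{dubins,osekowski}. The constants $(1-\frac1n)^n$ and $1/e$ also occur in additive prophet inequalities \cite{hill,kosters}. Our proofs use no result from these works.

\section{Model}

An instance is a finite directed acyclic graph with a start node $s$, a target $t$ and a reward $R>0$. A node without outgoing edges is \emph{terminal}. The target is terminal and pays $R$, and any other terminal node pays $0$. At a non-terminal node $u$ the agent either stops and receives $0$, or pays $c(u)\ge0$ and moves to a successor $v$ drawn with probability $p(u,v)$. We write $\Ev$ for the average over this draw. The \emph{depth} of a node is the largest number of edges on a path leaving it, and the depth of the graph is that of $s$. A fan with $n$ stages has depth $n$.

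At a terminal node, both agents receive what the node pays. At any other node, the optimal agent's expected payoff is
\[
\pi_o(u)=\max\{\Ev\,\pi_o(v)-c(u),\ 0\}.
\]
For a sophisticated agent that has already spent $K\ge0$, the expected payoff of continuing is
\[
Q(u,K)=\Ev\,\pi_s(v,K+c(u))-c(u).
\]
If $Q(u,K)\ge-\lambda K$, it continues and $\pi_s(u,K)=Q(u,K)$. Otherwise it stops and $\pi_s(u,K)=0$. We abbreviate $\pi_o=\pi_o(s)$ and $\pi_s=\pi_s(s,0)$.

Clearly $0\le\pi_o(u)\le R$ and $\pi_s(u,K)\le R$. Since the sophisticated agent stops only when $Q(u,K)<-\lambda K\le0$, at every non-terminal node we have
\begin{equation}\label{eq:facts}
\pi_s(u,K)\ge-\lambda K\qquad\text{and}\qquad\pi_s(u,K)\ge Q(u,K).
\end{equation}
In particular, $\pi_s\ge0$. Dividing the costs and the reward by $R$ changes no decision, so in the proofs we take $R=1$.

\section{Bounding the Loss of a Sophisticated Agent}

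The following theorem contains \eqref{eq:kors}, because $\pi_o\ge0$.

\begin{theorem}\label{thm:main}
For every $\lambda\ge0$, every $n\ge1$ and every graph of depth at most $n$,
\[
\pi_s\ \ge\ \pi_o-\lambda\Big(1-\frac1n\Big)^n(R-\pi_o).
\]
\end{theorem}

\begin{proof}
Let $P_n(K)=\big(\frac{K+n-1}{n}\big)^n$. By AM--GM, any $n$ non-negative numbers with sum $K+n-1$ have product at most $P_n(K)$. Apply this first to $K,1,\ldots,1$, and then, for $n\ge2$ and $0\le c\le1$, to $1-c$ and $n-1$ copies of $\frac{K+c+n-2}{n-1}$. We get
\begin{equation}\label{eq:amgm}
K\le P_n(K)\qquad\text{and}\qquad(1-c)\,P_{n-1}(K+c)\le P_n(K).
\end{equation}
Let $g(u,K)=\pi_o(u)-\pi_s(u,K)$. We show by induction on $n\ge1$ that, for every node $u$ of depth at most $n$ and every $K\ge0$,
\[
g(u,K)\ \le\ \lambda\,\big(1-\pi_o(u)\big)\,P_n(K).
\]
The theorem is the case $u=s$, $K=0$.

If $u$ is terminal, then $g(u,K)=0$. If $u$ is not terminal and $\pi_o(u)=0$, then $g(u,K)\le\lambda K\le\lambda P_n(K)$ by \eqref{eq:facts} and \eqref{eq:amgm}.

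In the remaining case, put $c=c(u)$. Then $\pi_o(u)=\Ev\,\pi_o(v)-c>0$, so $c<1$, and \eqref{eq:facts} gives $g(u,K)\le\Ev\,g(v,K+c)$. For $n=1$ this average is $0$, since all successors are terminal. For $n\ge2$, the induction hypothesis and \eqref{eq:amgm} give
\begin{align*}
g(u,K)&\le\lambda\,\big(1-\pi_o(u)-c\big)\,P_{n-1}(K+c)\\
&\le\lambda\,\big(1-\pi_o(u)\big)(1-c)\,P_{n-1}(K+c)
\ \le\ \lambda\,\big(1-\pi_o(u)\big)\,P_n(K).\qedhere
\end{align*}
\end{proof}

The theorem also improves both depth-free bounds on the loss in \cite{kors}, namely $\frac{\lambda}{1+\lambda}R$ for general graphs and $\frac{\lambda}{e}R$ for fans.

\begin{corollary}
On every graph, $\pi_s\ge\pi_o-\frac{\lambda}{e+\lambda}R$.
\end{corollary}

\begin{proof}
Let $g=\pi_o-\pi_s$, so that $g\le\pi_o$. Since $(1-\frac1n)^n\le\frac1e$, Theorem~\ref{thm:main} gives $g\le\frac{\lambda}{e}(R-g)$. Solve for $g$.
\end{proof}

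\section{Tightness on Fan Graphs}

We next show that \eqref{eq:kors} is tight up to a factor of $1+\lambda$, for every $n$. For $n\ge2$ and $0\le x\le1$, let
\[
F_n(x)=(1-x)^{n-1}\Big(1-\frac{1}{(1+\lambda x)^{n-1}}\Big).
\]

\begin{theorem}\label{thm:tight}
For every $\lambda\ge0$, $n\ge2$ and $x\in[0,1]$, there is a fan with $n$ stages on which $\pi_s=0$ and $\pi_o\ge F_n(x)R$. For $x=\frac1n$, this fan has
\[
\pi_o-\pi_s\ \ge\ \frac{\lambda}{1+\lambda}\Big(1-\frac1n\Big)^nR .
\]
\end{theorem}

\begin{proof}
Let $y_i=(1+\lambda x)^{i-1}$ and $q=\frac{1-x}{1+\lambda x}$. For $i<n$, node $v_i$ costs $xy_i$, and it leads to $v_{i+1}$ with probability $q$ and to $t$ otherwise. Node $v_n$ costs $y_n$ and leads to $t$. Since $y_{i+1}=y_i+\lambda xy_i$, the cost $K_i$ spent before $v_i$ satisfies $1+\lambda K_i=y_i$.

We check backwards from $i=n$ that continuing at $v_i$ is worth exactly $1-y_i=-\lambda K_i$, so that the sophisticated agent continues. This is clear at $v_n$. For $i<n$, continuing is worth
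\[
(1-q)+q(1-y_{i+1})-xy_i\ =\ 1-(1-x)y_i-xy_i\ =\ 1-y_i .
\]
Hence $\pi_s=1-y_1=0$. An agent that acts in the same way but stops at $v_n$ saves $y_n-1$ with probability $q^{n-1}$. Therefore $\pi_o\ge q^{n-1}(y_n-1)=F_n(x)$.

For $x=\frac1n$, Bernoulli's inequality gives $y_n\ge1+\lambda(1-\frac1n)$. Thus $1-\frac1{y_n}\ge\frac{\lambda}{1+\lambda}(1-\frac1n)$, which is the last claim.
\end{proof}

Take $x=\lambda=\frac1n$. Theorems~\ref{thm:main} and~\ref{thm:tight} together show that $(\pi_o-\pi_s)/(\lambda R)\to1/e$ on these fans. This proves Theorem 4.4 of \cite{kors}.

The authors of \cite{kors} asked whether any graph is worse than a fan. For each depth and each $\lambda$, none is.

\begin{proposition}\label{prop:exact}
For $\lambda>0$ and $n\ge2$, the maximum of $\pi_o-\pi_s$ over graphs of depth at most $n$ is $R\cdot\max_{0\le x\le1}F_n(x)$, and a fan with $n$ stages attains it. The supremum over all graphs is $\lambda(1+\lambda)^{-1-1/\lambda}R$.
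\end{proposition}

\section{Conclusion and Further Directions}

Once the loss of a sophisticated agent is measured against $R-\pi_o$, it can be bounded one step at a time, and the shape of the graph no longer matters. It would be interesting to find a similar induction for an agent that underestimates its own bias, or for one that is also present-biased.

\appendix
\section{Deferred Proof from Section 4}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Theorem~\ref{thm:tight} gives the lower bound. For the upper bound, let $g(u,K)=\pi_o(u)-\pi_s(u,K)$ as before, and let $b(u,K)=1-\pi_s(u,K)$. Then $g\le b$ and $0\le b\le1+\lambda K$. Call $(u,K)$ \emph{lossy} if $g(u,K)>0$. For a lossy pair, $u$ is not terminal and the ratio $r=g/b$ lies in $(0,1]$. We bound this ratio in two cases.

If $\pi_o(u)=0$, then $g=b-1$, so
\begin{equation}\label{eq:end}
r(u,K)\le1-\frac1{1+\lambda K}.
\end{equation}

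If $\pi_o(u)>0$, put $c=c(u)$ and $\delta=\pi_s(u,K)-Q(u,K)\ge0$. Then
\[
g(u,K)=\Ev\,g(v,K+c)-\delta,\qquad b(u,K)=\Ev\,b(v,K+c)+c-\delta .
\]
The first identity shows that some successor pair $(v,K+c)$ is lossy. Choose a lossy one whose ratio $r^*$ is largest. Every successor pair, lossy or not, satisfies $g\le r^*b$. Hence
\[
g(u,K)\le r^*\big(b(u,K)-c+\delta\big)-\delta\le r^*\big(b(u,K)-c\big).
\]
It follows that $c<b(u,K)\le1+\lambda K$, and that
\begin{equation}\label{eq:step}
r(u,K)\le(1-x)\,r^*,\qquad\text{where }x=\frac{c}{1+\lambda K}\in[0,1).
\end{equation}
Moving to the chosen successor multiplies $1+\lambda K$ by $1+\lambda x$.

We may assume that $(s,0)$ is lossy. Starting there, follow the chosen successors until the first case applies. The last node is not terminal, so this takes at most $n-1$ steps. Let $x_1,\ldots,x_{n-1}$ be the values of $x$ at these steps, padded with zeros, and let $\bar x$ be their mean. Since $b(s,0)\le1$, inequalities \eqref{eq:end} and \eqref{eq:step} give
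\[
\pi_o-\pi_s\ \le\ r(s,0)\ \le\ \prod_{j}(1-x_j)\cdot\Big(1-\frac1{\prod_{j}(1+\lambda x_j)}\Big)\ \le\ F_n(\bar x),
\]
where the last step applies AM--GM to each of the two products.

Finally, with $z=(n-1)x$ we have $F_n(x)\le e^{-z}(1-e^{-\lambda z})$, and $F_n(\frac{z}{n-1})$ tends to this bound as $n\to\infty$ with $z$ fixed. The bound is largest when $e^{\lambda z}=1+\lambda$, where it equals $\lambda(1+\lambda)^{-1-1/\lambda}$.
\end{proof}

\end{document}
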